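\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dint}{\mathscr{D}}
\newcommand{\drec}{\mathscr{R}}
\newcommand{\blk}{\mathscr{B}}
\newcommand{\sq}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\par\noindent\textsc{#1.}\ }

\begin{document}

\title[A short proof of factorization in $H^p(H^q)$]{A short proof of the
  factorization of the identity in mixed-norm Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Laustsen, Lechner and M\"uller proved that the identity on $H^p(H^q)$,
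  $1\le p,q<\infty$, factors with constant $(1+\eta)/\delta$ through every
  operator whose diagonal in the bi-parameter Haar system is at least $\delta$
  in modulus. We give a short, self-contained proof with the same constant. The
  block basis is given by a formula in terms of one increasing sequence of
  integers, and all of its signs are chosen at random in a single step.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
Throughout, scalars are real or complex, operators are bounded and linear, and
$I_X$ is the identity on the Banach space~$X$. Fix a Schauder basis $(e_n)$
of~$X$ with coordinate functionals $(e_n^*)$, and an operator $T$ on~$X$. We use
the following terminology.
\begin{itemize}
\item The numbers $e_n^*(Te_n)$ form the \emph{diagonal} of~$T$, which is called
  \emph{large} if it is bounded away from zero.
\item The identity \emph{factors through}~$T$ if $I_X=VTU$ for some operators
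  $U$ and $V$ on~$X$.
\end{itemize}
When the basis is unconditional, a large diagonal defines an invertible
operator. What has to be decided is whether the other matrix entries can be
removed.

\begin{que}\label{que:main}
  For which unconditional bases does a large diagonal force the identity to
  factor through the operator?
\end{que}

The unit vector basis of $\ell^p$ and the Haar basis of $L^p$, $1<p<\infty$,
have this property, by the work of Pe{\l}czy\'nski~\cite{Pel} and
Andrew~\cite{And}. Laustsen, Lechner and M\"uller~\cite{LLM} observed that the
basis of Gowers' space does not, a short deduction from work of Gowers and Maurey
that we do not revisit. Their main theorem is that the bi-parameter Haar system
in $H^p(H^q)$ has the property for all $1\le p,q<\infty$.

The purpose of this note is to prove that theorem, including its norm estimate,
from two elementary observations.
\begin{itemize}
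\item Arrange the dyadic rectangles in layers according to their two side
  lengths. For any operator, the sum of the squared matrix entries between two
  layers is small as soon as \emph{one} of the four side lengths is small.
\item Selecting a subsequence of the binary digits produces an isometric copy of
  $H^p(H^q)$. Averaging over flips of the other digits gives a contractive
  projection onto it.
\end{itemize}
Section~\ref{sec:hardy} contains the statement and a comparison with earlier
proofs. The two observations are proved in Section~\ref{sec:tools} and combined
in Section~\ref{sec:proof}.

\section{Question~\ref{que:main} in mixed-norm Hardy spaces}\label{sec:hardy}

\noindent
Write $\dint_n$ for the set of half-open dyadic subintervals of $[0,1)$ of length
$2^{-n}$, $n\in\mathbb N_0$, and put $\dint=\bigcup_n\dint_n$ and
$\drec=\{I\times J: I,J\in\dint\}$. The Haar function $h_I$ equals $1$ on the
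left half of~$I$, $-1$ on the right half, and $0$ elsewhere, and
$h_{I\times J}(x,y)=h_I(x)h_J(y)$. For $1\le p,q<\infty$ and a finite sum
$f=\sum_{Q\in\drec}a_Qh_Q$, set
\begin{equation*}
  \sq f=\Big(\sum_{Q}|a_Q|^2\one_Q\Big)^{1/2},
  \qquad
  \|f\|=\|\sq f\|_{L^p(L^q)}
  =\bigg(\int_0^1\Big(\int_0^1 \sq f(x,y)^q\,\mathrm dy\Big)^{p/q}
  \mathrm dx\bigg)^{1/p}.
\end{equation*}
Completing the finite sums in this norm gives $H^p(H^q)$. The norm is an
increasing function of the numbers $|a_Q|$, so $(h_Q)$ is a $1$-unconditional
basis, and a bounded family of scalars $(c_Q)$ defines a multiplier
$h_Q\mapsto c_Qh_Q$ of norm $\sup_Q|c_Q|$. We use the bilinear integral pairing,
so that every $f\in H^p(H^q)$ has the expansion
$f=\sum_Q|Q|^{-1}\langle f,h_Q\rangle h_Q$. The second argument of the pairing
will always be a finite sum of Haar functions.

\begin{thm}[{\cite[Theorem~3.1]{LLM}}]\label{thm:main}
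  Let $X=H^p(H^q)$ with $1\le p,q<\infty$, and let $\delta,\eta>0$. Suppose that
  an operator $T$ on~$X$ satisfies
  \begin{equation*}
    |\langle Th_Q,h_Q\rangle|\ge\delta|Q|,\qquad Q\in\drec.
  \end{equation*}
  Then there are operators $U$ and $V$ on~$X$ giving a commutative diagram
  \begin{equation*}
    \vcenter{\xymatrix{X\ar[r]^{I_X}\ar[d]_U & X\\ X\ar[r]_T & X\ar[u]_V}}
    \qquad\text{with}\qquad \|U\|\,\|V\|\le\frac{1+\eta}{\delta}.
  \end{equation*}
\end{thm}

The proof in~\cite{LLM} builds a block basis one element at a time, along a
special ordering of~$\drec$ and with four cases at each step. It then verifies a
local product condition originating with Capon~\cite{Cap}, and proves a general
projection theorem under that condition. Lechner, Motakis, M\"uller and
Schlumprecht~\cite{LMMS1} gave a second treatment, in which the successive choice
of blocks is organized as an infinite two-player game. For the related problems
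in $L^p(L^1)$, where unconditionality is not available, see~\cite{LMMS2,AA}.

The work closest to ours is Lechner's finite-dimensional theorem~\cite{Lec2}; see
also~\cite{Lec1,Spe} for one parameter. There an operator is almost diagonalized
by a random block basis built on products of Gamlen--Gaudet
collections~\cite{GG}, using variance estimates and the projection theorem
of~\cite{LLM}. We adopt this probabilistic scheme. In~\cite{Lec2} the signs have
product form, and the variance bound is governed by the \emph{longest} side of
the rectangles involved. That does not suffice for an infinite block basis,
because each interval used in one variable is paired with arbitrarily short
intervals in the other. We give every rectangle its own sign, as in~\cite{LLM},
and obtain a bound governed by the \emph{shortest} side (Lemma~\ref{lem:layers}).
This is the new ingredient. It allows us to fix all the supports before choosing
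any sign, so that no ordering of~$\drec$, case distinction, or game is needed.

The other ingredients have precedents. Without their signs, our blocks are tensor
products of a faithful Haar system with prescribed frequencies, in the language
of~\cite{LMMS2}. Proposition~\ref{pro:blocks} is a special case
of~\cite[Theorem~4.3]{LLM}. We prove it directly by averaging equimeasurable
functions, a standard device for rearrangement invariant norms that is also used
in~\cite{LMMS2}. The closing perturbation argument goes back to Alspach, Enflo
and Odell~\cite{AEO}. No result from these papers is used below.

\section{Layers, binary digits and block bases}\label{sec:tools}

\subsection{Notation and elementary estimates}\hfill

\noindent
From now on $X=H^p(H^q)$, and sets and functions are identified if they agree up
to a null set. A family of non-negative numbers \emph{tends to zero} if, for each
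$t>0$, only finitely many of its members exceed~$t$.

For $\mu=(\mu_1,\mu_2)\in\mathbb N_0^2$, consider the \emph{layer}
\begin{equation*}
  \drec_\mu=\{I\times J: I\in\dint_{\mu_1},\ J\in\dint_{\mu_2}\},
\end{equation*}
and let $P_\mu$ be the basis projection onto the span of
$\{h_Q:Q\in\drec_\mu\}$. Each layer partitions the unit square, and the norm of
$L^p(L^q)$ lies between those of $L^1$ and~$L^\infty$. Hence
\begin{gather}
  \Big\|\sum_{Q\in\drec_\mu}c_Qh_Q\Big\|\le\max_{Q\in\drec_\mu}|c_Q|,
  \label{eq:upper}\\
  \sum_{Q\in\drec_\mu}|\langle f,h_Q\rangle|
  =\|\sq(P_\mu f)\|_{L^1}\le\|P_\mu f\|\le\|f\|,\qquad f\in X.
  \label{eq:lower}
\end{gather}
Moreover, for each $f\in X$,
\begin{equation}\label{eq:null}
  (\|h_Q\|)_{Q\in\drec}\quad\text{and}\quad(\|P_\mu f\|)_{\mu\in\mathbb N_0^2}
  \quad\text{tend to zero.}
\end{equation}
The first assertion holds because $\|h_{I\times J}\|=|I|^{1/p}|J|^{1/q}$ and
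$p,q<\infty$. The second follows by approximating $f$ by finite sums. Finally, if
$\varphi$ and $\psi$ are measure-preserving maps of $[0,1)$, then substituting
first in the inner and then in the outer integral gives
\begin{equation}\label{eq:invariance}
  \|F\circ(\varphi\times\psi)\|_{L^p(L^q)}=\|F\|_{L^p(L^q)}.
\end{equation}

\subsection{The matrix of an operator between two layers}

\begin{lem}\label{lem:layers}
  For every operator $N$ on~$X$, the family
  \begin{equation*}
    \sigma(\mu,\nu)=\sum_{Q\in\drec_\mu}\sum_{Q'\in\drec_\nu}
    |\langle Nh_Q,h_{Q'}\rangle|^2,
    \qquad(\mu,\nu)\in\mathbb N_0^2\times\mathbb N_0^2,
  \end{equation*}
  tends to zero.
\end{lem}

\begin{proof}
  Fix $\mu$ and $\nu$. Given signs $\theta_{Q'}=\pm1$, put
  $g=\sum_{Q'\in\drec_\nu}\theta_{Q'}h_{Q'}$ and $c_Q=\langle Nh_Q,g\rangle$ for
  $Q\in\drec_\mu$. Choose unimodular scalars $\omega_Q$ with
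  $\omega_Qc_Q=|c_Q|$, and let $u=\sum_{Q\in\drec_\mu}\omega_Qh_Q$.
  By~\eqref{eq:lower} and~\eqref{eq:upper},
  \begin{equation*}
    |c_Q|\le\|P_\nu Nh_Q\|
    \qquad\text{and}\qquad
    \sum_{Q\in\drec_\mu}|c_Q|=\langle Nu,g\rangle\le\|Nu\|\le\|N\|.
  \end{equation*}
  The average of $\sum_Q|c_Q|^2$ over all choices of signs is $\sigma(\mu,\nu)$,
  so
  \begin{equation*}
    \sigma(\mu,\nu)\le\|N\|\max_{Q\in\drec_\mu}\|P_\nu Nh_Q\|.
  \end{equation*}
  It remains to see that, for each $t>0$, only finitely many pairs $(Q,\nu)$
  satisfy $\|P_\nu Nh_Q\|>t$. Such a pair has $\|N\|\,\|h_Q\|>t$, which
  by~\eqref{eq:null} leaves finitely many~$Q$. For each of these,
  \eqref{eq:null} with $f=Nh_Q$ leaves finitely many~$\nu$.
\end{proof}

\subsection{The embedding and the projection}\label{subsec:blocks}\hfill

\noindent
Write $x\in[0,1)$ in binary as $x=\sum_{j\ge0}x_j2^{-j-1}$. An interval in
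$\dint_n$ is specified by prescribing the digits $x_0,\dots,x_{n-1}$, which we
call its digits. Fix integers $0\le m_0<m_1<\cdots$ and define
\begin{equation*}
  \varphi(x)=\sum_{k\ge0}x_{m_k}2^{-k-1}.
\end{equation*}
The digits are independent and uniformly distributed on $\{0,1\}$, so $\varphi$
preserves measure. For $I\in\dint_k$, let $\mathscr X_I$ consist of those
$K\in\dint_{m_k}$ whose digits in the places $m_0,\dots,m_{k-1}$ are the $k$
digits of~$I$. Thus $\mathscr X_I$ is a partition of $\varphi^{-1}(I)$. Put
\begin{equation*}
  \blk_{I\times J}=\{K\times L: K\in\mathscr X_I,\ L\in\mathscr X_J\}.
\end{equation*}
The finite collections $\blk_R$, $R\in\drec$, are pairwise disjoint, and
\begin{gather}
  \blk_R\subset\drec_{(m_k,m_l)}\quad\text{if }R\in\drec_{(k,l)},
  \label{eq:levels}\\
  \sum_{Q\in\blk_R}\one_Q=\one_R\circ(\varphi\times\varphi),
  \qquad\text{hence}\qquad\sum_{Q\in\blk_R}|Q|=|R|.
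  \label{eq:tiling}
\end{gather}
Given signs $\varepsilon_Q=\pm1$, $Q\in\drec$, and a finite sum $f$ of Haar
functions, define
\begin{equation*}
  b_R=\sum_{Q\in\blk_R}\varepsilon_Qh_Q,\qquad
  Bf=\sum_{R\in\drec}\frac{\langle f,h_R\rangle}{|R|}\,b_R,\qquad
  Af=\sum_{R\in\drec}\frac{\langle f,b_R\rangle}{|R|}\,h_R.
\end{equation*}

\begin{pro}\label{pro:blocks}
  For every choice of $(m_k)$ and $(\varepsilon_Q)$, the maps $A$ and $B$ extend
  to operators on~$X$ such that $B$ is an isometry, $\|A\|\le1$, and $AB=I_X$.
\end{pro}

\begin{proof}
  It suffices to consider finite sums $f=\sum_Qa_Qh_Q$. By~\eqref{eq:tiling} we
  have $\sq(Bf)=(\sq f)\circ(\varphi\times\varphi)$, so $\|Bf\|=\|f\|$
  by~\eqref{eq:invariance}. Since $\langle b_R,b_{R'}\rangle$ equals $|R|$ for
  $R=R'$ and $0$ otherwise, $ABf=f$.

  We turn to the inequality $\|Af\|\le\|f\|$. Replacing $a_Q$ by
  $\varepsilon_Qa_Q$, we may assume that all the signs are~$1$. Deleting the
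  terms with $Q\notin\bigcup_R\blk_R$ leaves $Af$ unchanged and does not
  increase~$\|f\|$. So we may also assume that
  \begin{equation*}
    f=\sum_{R\in\mathscr F}\sum_{Q\in\blk_R}a_Qh_Q
  \end{equation*}
  for a finite set $\mathscr F\subset\drec$. Choose $n$ such that every
  rectangle $Q$ in this sum has both sides of length at least~$2^{-n}$.

  Let $G$ be the finite group of maps of $[0,1)$ that flip the digits in some
  subset of the places $\{0,\dots,n-1\}\setminus\{m_0,m_1,\dots\}$. These maps
  preserve measure and permute each collection~$\mathscr X_I$. Two intervals
  in~$\mathscr X_I$, $I\in\dint_k$, can differ only in places below $m_k$ that
  are not among $m_0,m_1,\dots$. Therefore $G\times G$ acts transitively on
  $\blk_R$ for each $R\in\mathscr F$. For $g\in G\times G$, put
  \begin{equation*}
    f_g=\sum_{R\in\mathscr F}\sum_{Q\in\blk_R}a_{g(Q)}h_Q.
  \end{equation*}
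  Then $\sq f_g=(\sq f)\circ g$, so $\|f_g\|=\|f\|$ by~\eqref{eq:invariance}. By
  transitivity, for $Q\in\blk_R$ the average of $a_{g(Q)}$ over $g$ is the
  arithmetic mean of the coefficients of $f$ on~$\blk_R$. This mean equals
  $\langle f,b_R\rangle/|R|$, because the rectangles of $\blk_R$ have equal
  areas adding up to~$|R|$. Hence $BAf$ is the average of the functions~$f_g$,
  and the triangle inequality gives $\|Af\|=\|BAf\|\le\|f\|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent
We normalize the diagonal of $T$ to be~$1$, which leaves the identity plus an
operator $N$ with zero diagonal. We then choose the integers $m_k$, and after
them the signs, so that $ANB$ has small norm.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Put $\rho=\eta/(1+\eta)$.

  \step{Normalizing the diagonal}
  Define the multiplier $M$ and the operator $N$ by
  \begin{equation*}
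    Mh_Q=\frac{|Q|}{\langle Th_Q,h_Q\rangle}\,h_Q,\qquad N=TM-I_X.
  \end{equation*}
  Then $\|M\|\le1/\delta$, and $\langle Nh_Q,h_Q\rangle=0$ for every
  $Q\in\drec$.

  \step{Choosing the levels}
  Say that a pair $(R,R')\in\drec\times\drec$ has \emph{depth}~$k$ if the
  shortest of its four sides has length~$2^{-k}$. There are finitely many pairs
  of depth~$k$; let $w_k$ be the sum of $(|R|\,|R'|)^{-1}$ over these pairs. By
  Lemma~\ref{lem:layers}, for each $k$ the inequality
  \begin{equation}\label{eq:choice}
    \sqrt{2\sigma(\mu,\nu)}\le\frac{\rho}{2^{k+1}w_k}
  \end{equation}
  fails for only finitely many $(\mu,\nu)$. We can therefore choose
  $m_0<m_1<\cdots$ such that~\eqref{eq:choice} holds whenever at least one of
  the four coordinates of $(\mu,\nu)$ equals~$m_k$. This determines the
  collections $\blk_R$ of Section~\ref{subsec:blocks}.

  \step{Choosing the signs}
  Let $\varepsilon_Q$, $Q\in\drec$, be independent and uniformly distributed
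  on~$\{\pm1\}$. Take a pair $(R,R')$ of depth~$k$, possibly with $R=R'$.
  By~\eqref{eq:levels}, we have $\blk_R\subset\drec_\mu$ and
  $\blk_{R'}\subset\drec_\nu$, where one coordinate of $(\mu,\nu)$ equals~$m_k$.
  Since $N$ has zero diagonal,
  \begin{equation*}
    \langle Nb_R,b_{R'}\rangle
    =\sum_{\substack{Q\in\blk_R,\ Q'\in\blk_{R'}\\Q\ne Q'}}
    \varepsilon_Q\varepsilon_{Q'}\langle Nh_Q,h_{Q'}\rangle.
  \end{equation*}
  The products $\varepsilon_Q\varepsilon_{Q'}$, indexed by the two-element sets
  $\{Q,Q'\}$, are orthonormal, and each occurs at most twice in this sum. Thus
  $\mathbb E|\langle Nb_R,b_{R'}\rangle|^2\le2\sigma(\mu,\nu)$. The
  Cauchy--Schwarz inequality and~\eqref{eq:choice} now give
  $\mathbb E|\langle Nb_R,b_{R'}\rangle|\le\rho/(2^{k+1}w_k)$. Summing over all
  pairs, grouped by depth, we obtain
  \begin{equation*}
    \mathbb E\sum_{R,R'\in\drec}\frac{|\langle Nb_R,b_{R'}\rangle|}{|R|\,|R'|}
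    \le\sum_{k=0}^\infty\frac{\rho}{2^{k+1}}=\rho.
  \end{equation*}
  Fix signs for which the sum under the expectation is at most~$\rho$, and let
  $A$ and $B$ be the corresponding operators from Proposition~\ref{pro:blocks}.

  \step{The factorization}
  By continuity, $\langle Ag,h_{R'}\rangle=\langle g,b_{R'}\rangle$ for all
  $g\in X$. Also $\|h_{R'}\|\le1$ and $|\langle f,h_R\rangle|\le\|f\|$,
  by~\eqref{eq:upper} and~\eqref{eq:lower}. Expanding $ANb_R$ in the Haar
  system, we find that every finite sum $f$ satisfies
  \begin{equation*}
    \|ANBf\|\le\sum_{R}\frac{|\langle f,h_R\rangle|}{|R|}\,\|ANb_R\|
    \le\|f\|\sum_{R,R'}\frac{|\langle Nb_R,b_{R'}\rangle|}{|R|\,|R'|}
    \le\rho\|f\|.
  \end{equation*}
  Hence $ATMB=I_X+ANB$ is invertible, and its inverse has norm at most
  $(1-\rho)^{-1}=1+\eta$. The operators
  \begin{equation*}
    U=MB\qquad\text{and}\qquad V=(ATMB)^{-1}A
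  \end{equation*}
  satisfy $VTU=I_X$ and $\|U\|\,\|V\|\le(1+\eta)/\delta$.
\end{proof}

\begin{rem}
  The number of variables plays no role. For $1\le p_1,\dots,p_d<\infty$,
  complete the span of the $d$-parameter Haar system in the norm
  $\|\sq f\|_{L^{p_1}(\cdots(L^{p_d}))}$. Then
  \eqref{eq:upper}--\eqref{eq:invariance} hold for the same reasons as before.
  Index the layers by $\mathbb N_0^d$, replace $\varphi\times\varphi$ and
  $G\times G$ by $d$-fold products, and read ``$2d$'' for ``four''. The proof
  then gives Theorem~\ref{thm:main} for this space, with the same constant. The
  reflexive multi-parameter Lebesgue spaces were treated in~\cite{LMMS1}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AA} A.~Acuaviva and P.~Acuaviva,
  \emph{Mathematical discovery in the wild: AI-guided proofs in Banach space
    theory}, arXiv:2607.17388.

\bibitem{AEO} D.~Alspach, P.~Enflo and E.~Odell,
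  \emph{On the structure of separable $\mathcal L_p$ spaces $(1<p<\infty)$},
  Studia Math. \textbf{60} (1977), 79--90.

\bibitem{And} A.~D.~Andrew,
  \emph{Perturbations of Schauder bases in the spaces $C(K)$ and $L^p$, $p>1$},
  Studia Math. \textbf{65} (1979), 287--298.

\bibitem{Cap} M.~Capon,
  \emph{Primarit\'e de $L^p(L^r)$, $1<p,r<\infty$},
  Israel J. Math. \textbf{42} (1982), 87--98.

\bibitem{GG} J.~L.~B.~Gamlen and R.~J.~Gaudet,
  \emph{On subsequences of the Haar system in $L_p[0,1]$ $(1<p<\infty)$},
  Israel J. Math. \textbf{15} (1973), 404--413.

\bibitem{LLM} N.~J.~Laustsen, R.~Lechner and P.~F.~X.~M\"uller,
  \emph{Factorization of the identity through operators with large diagonal},
  J. Funct. Anal. \textbf{275} (2018), 3169--3207; arXiv:1509.03141.

\bibitem{Lec1} R.~Lechner,
  \emph{Dimension dependence of factorization problems: Hardy spaces and
    $SL_n^\infty$}, Israel J. Math. \textbf{232} (2019).

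\bibitem{Lec2} R.~Lechner,
  \emph{Dimension dependence of factorization problems: biparameter Hardy
    spaces}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1639--1652;
  arXiv:1802.05994.

\bibitem{LMMS1} R.~Lechner, P.~Motakis, P.~F.~X.~M\"uller and Th.~Schlumprecht,
  \emph{Strategically reproducible bases and the factorization property},
  Israel J. Math. \textbf{238} (2020); arXiv:1809.09423.

\bibitem{LMMS2} R.~Lechner, P.~Motakis, P.~F.~X.~M\"uller and Th.~Schlumprecht,
  \emph{Multipliers on bi-parameter Haar system Hardy spaces},
  Math. Ann. (2024); arXiv:2310.13089.

\bibitem{Pel} A.~Pe{\l}czy\'nski,
  \emph{Projections in certain Banach spaces},
  Studia Math. \textbf{19} (1960), 209--228.

\bibitem{Spe} T.~Speckhofer,
  \emph{Dimension dependence of factorization problems: Haar system Hardy
    spaces}, arXiv:2407.05187.

\end{thebibliography}

\end{document}
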